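\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the Fast Distributed Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Halld\'orsson and Maus [SODA '23] showed that an $n$-node graph of
maximum degree $\Delta$ with no clique on $\Delta+1$ nodes can be
$\Delta$-colored in $\poly\log\log n$ randomized \CONGEST{} rounds when
$\Delta\gg\log^3 n$, and in $O(\log^* n)$ rounds when $\Delta\gg\log^{21}n$.
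We give a short proof of this theorem, which also lowers the two thresholds to
$\log^2 n$ and $\log^{14}n$.

The proof rests on one dichotomy. Either an almost-clique has a pair of nodes
that can be contracted simultaneously with the pairs of all other
almost-cliques, or a random color trial gives it slack. Five
$(\deg+1)$-list coloring instances then complete the coloring, and the trial is
analyzed with Chernoff bounds alone.
\end{abstract}

\section{Introduction}

In distributed graph coloring, the nodes of a network $G=(V,E)$ must choose
their own colors so that no edge is monochromatic. They have unique
$O(\log n)$-bit identifiers, know $n=|V|$ and the maximum degree $\Delta$, and
exchange messages with their neighbors in synchronous rounds. The \LOCAL{}
model puts no bound on the message size, whereas \CONGEST{} allows $O(\log n)$
bits per edge and round.

With $\Delta+1$ colors, a node always has a color left, whatever its neighbors
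have chosen. The same is true in \emph{$(\deg+1)$-list coloring}, where each
node chooses from a personal list that is longer than its degree. With $\Delta$
colors a node can get stuck, although a solution almost always exists:
\begin{quote}
\textbf{Brooks' theorem} \cite{Bro41}: For $\Delta\ge3$, the only obstruction
to a $\Delta$-coloring is a clique on $\Delta+1$ nodes.
\end{quote}
Fischer, Halld\'orsson and Maus \cite{FHM23} proved that in graphs of large
degree such a coloring can be found very quickly, by a reduction to
$(\deg+1)$-list coloring. Their reduction sorts the nodes into seven classes,
each with its own treatment. We show that most of these distinctions are
unnecessary.

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $K$ be a sufficiently large constant, and let $G$ have maximum degree
$\Delta\ge K\log^2n$ and no clique on $\Delta+1$ nodes. A randomized \CONGEST{}
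algorithm $\Delta$-colors $G$ w.h.p.\ in $O(\log^5\log n)$ rounds, and in
$O(\log^*n)$ rounds if $\Delta\ge K\log^{14}n$.
\end{theorem}

This contains the main theorem of \cite{FHM23} (Theorem~1.1 there), whose
thresholds are $\log^3n$ and $\log^{21}n$. We use no lemma of that paper.
Besides the Chernoff bound, we quote two earlier results that it also quotes:
the basic almost-clique decomposition and the $(\deg+1)$-list coloring
algorithm. Neither concerns $\Delta$-coloring. The two proofs compare as
follows (\cite{FHM23} did not try to minimize the number of instances).

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & \cite{FHM23} & This paper\\
\midrule
Types of almost-cliques & 4 (7 with subcases) & 2 (3 with subcases)\\
List coloring instances & 16, two on virtual graphs & 5, one on a virtual graph\\
Arguments for random slack & 4 & one lemma, applied twice\\
Probabilistic tools & Chernoff, Talagrand, slack lemma of \cite{EPS15} & Chernoff\\
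\bottomrule
\end{tabular}
\end{center}

\subsection{The Challenge of Shared Neighbors}

A node has \emph{slack} if it has more available colors than competitors, for
example because two of its neighbors have the same color. One random color
trial gives slack to all nodes with sparse neighborhoods. The other nodes form
\emph{almost-cliques}. An almost-clique is easy to finish once some of its
uncolored nodes have slack, since these nodes can wait until the end.

The trial is unreliable for a clique $C$ whose outgoing edges lead to only a
few nodes. But then some outside node $b$ is \emph{heavy}: it has many
neighbors in $C$. Giving one color to $b$ and to a non-neighbor $a\in C$ of $b$
creates slack at all of them. The difficulty is that many cliques may choose
the same $b$, and their nodes $a$ may be adjacent. For this reason
\cite{FHM23} forms the pair only when $b$ is not shared. A shared $b$ is
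colored last and must itself gain slack from the trial. This leads to the
guarded and runaway cliques and the protector and escape nodes of that paper.

We remove the difficulty by choosing $a$ with more care:
\begin{framed}
\noindent Use only nodes $a$ \emph{all} of whose outside neighbors are heavy.
\end{framed}
\noindent Heavy nodes will lie in no almost-clique that chooses a pair. The
nodes $a$ that share a node $b$ are therefore independent, and all of them can
be contracted into $b$. The restriction costs nothing. If a clique has no such
pair, then a maximal matching shows that the trial works for it. That one
argument also covers small cliques, cliques with low-degree nodes, and cliques
that contain the node $b$ of another clique.

\subsection{Related Work}

Distributed $\Delta$-coloring was first studied by Panconesi and Srinivasan
\cite{PS95}. Faster \LOCAL{} algorithms appear in
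\cite{GHKM21,BBN25a,BBN25b} and, for dense graphs, in \cite{JM25}.

The closest work is \cite{FHM23}, and our overall plan is taken from it:
decompose the graph, run one color trial, and finish with list coloring in two
layers. From the same paper we take the enlargement of almost-cliques in
Lemma~\ref{lem:acd}, the use of a matching to show that a clique gains slack,
and the coloring of pairs on a virtual graph with common neighbors as relays.
Our heavy nodes are a variant of its special nodes, and of the friends in the
streaming algorithm of Assadi, Kumar and Mittal \cite{AKM22}. Giving one color
to two non-adjacent nodes is the classical step in Lov\'asz's proof of Brooks'
theorem \cite{Lov75}. Almost-clique decompositions and slack from a random
trial go back to Reed \cite{Ree98} and entered distributed computing through
\cite{EPS15,HSS18}. Our contribution is Definition~\ref{def:pair} with the
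dichotomy it yields, and a common analysis of sparse nodes and cliques by the
standard method of exposing randomness in stages.

Halld\'orsson and Maus \cite{HM24} extended the $\poly\log\log n$ bound in
\CONGEST{} to all $\Delta\ge3$. They compare the number of neighbors that a
node has in a clique with twice the clique's outside degree, and our thresholds
have the same ratio. Their classification has $O(\log\Delta)$ levels, and for
large $\Delta$ they invoke \cite{FHM23}. Flin, Halld\'orsson, Jakob and Maus
\cite{FHJM26} color with even fewer colors, building on the structure theory of
Molloy and Reed \cite{MR14}. Their algorithm works in \LOCAL{} and takes
$O(\log^*n)$ rounds for $\Delta\ge\log^{50}n$.

\subsection{Outline}

Section~\ref{sec:acd} sets up the decomposition. Section~\ref{sec:alg} proves
the dichotomy and states the algorithm. Section~\ref{sec:details} checks its
steps, apart from the color trial, which is analyzed in
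Section~\ref{sec:slack}.

\section{Almost-Clique Decompositions \& Notation}\label{sec:acd}

Throughout, $G$ is as in Theorem~\ref{thm:main}, and
\[ m=\lfloor\sqrt\Delta/4\rfloor,\qquad\text{so that}\qquad 3m^2<\Delta/5 . \]
``W.h.p.'' means with probability $1-n^{-\beta}$ for any desired constant
$\beta$. The constants hidden in $\Omega(\cdot)$ do not depend on $K$. Since
$m=\Omega(\sqrt K\log n)$, polynomially many events that each fail with
probability $e^{-\Omega(m)}$ hold together w.h.p. We write $N(v)$ for the
neighborhood of $v$ and $\deg_S(v)=|N(v)\cap S|$. The \emph{palette} of $v$
consists of the colors in $\{1,\dots,\Delta\}$ that no neighbor of $v$
currently has.

\begin{lemma}[{\cite{HKMT21}; see also \cite[\S2.2]{HNT21}, \cite[\S2.1]{FGHKN23}}]
\label{lem:basic}
For each constant $\varepsilon\in(0,1/20)$ there are a constant $\eta>0$ and an
$O(1)$-round \CONGEST{} algorithm that, if $\Delta\ge K\log^2n$, w.h.p.\
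partitions $V$ into sets $V_0,D_1,D_2,\dots$ as follows. The neighborhood of
each node of $V_0$ spans at most $\binom\Delta2-\eta\Delta^2$ edges. Each $D_i$
has at most $(1+\varepsilon)\Delta$ nodes, and each of them has at least
$(1-\varepsilon)\Delta$ neighbors in $D_i$.
\end{lemma}

\begin{lemma}\label{lem:acd}
In $O(1)$ rounds one can w.h.p.\ partition $V$ into a set of \emph{sparse}
nodes and \emph{almost-cliques (ACs)} such that:
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item a sparse node of degree $\Delta$ has at least $\eta\Delta^2$ non-edges
in its neighborhood;
\item each AC $C$ has at most $1.05\Delta$ nodes, each with at least
$3\Delta/4$ neighbors in $C$;
\item each node outside an AC $C$ has at least $\Delta/5$ non-neighbors in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basic} with $\varepsilon=1/60$. Form $C_i$ by adding to
$D_i$ all nodes with at least $3\Delta/4$ neighbors in $D_i$. The added nodes
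come from $V_0$, and none is added twice. The rest of $V_0$ are the sparse
nodes, and (A1) holds. At most $\varepsilon(1+\varepsilon)\Delta^2$ edges leave
$D_i$, so at most $2\varepsilon\Delta$ nodes are added to it, which gives (A2).
A node outside $C_i$ misses at least
$(1-\varepsilon)\Delta-3\Delta/4\ge\Delta/5$ nodes of $D_i$.
\end{proof}

For $v$ in an AC $C$, the neighbors of $v$ not in $C$ are its \emph{outside
neighbors}, and $e(v)$ is their number. By (A2), $e(v)\le\Delta/4$ and
$|C\setminus N(v)|\le0.3\Delta$. Consequently:

\begin{observation}\label{obs:common}
Any two nodes of an AC have at least $0.45\Delta$ common neighbors in it, and
any three have at least $0.15\Delta$.
\end{observation}

\section{\texorpdfstring{Ultrafast $\Delta$-coloring by Contraction}{Ultrafast Delta-coloring by Contraction}}
\label{sec:alg}

We reduce to instances of the following result. As usual, $n$ need only be an
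upper bound on the number of nodes of the instance.

\begin{lemma}[{\cite[Theorem~1]{HNT22}, building on \cite{HKNT22}}]\label{lem:list}
In \CONGEST, $(\deg+1)$-list coloring can be solved w.h.p.\ in
$O(\log^5\log n)$ rounds, and in $O(\log^*n)$ rounds if all degrees are at
least $\log^7n$.
\end{lemma}

\subsection{Paired and Unpaired Almost-Cliques}

\begin{definition}\label{def:pair}
Let $C$ be an AC. A node outside $C$ is \emph{heavy} for $C$ if it has at least
$2m$ neighbors in $C$ and does not belong to an AC with a non-edge. A
\emph{pair} of $C$ consists of distinct non-adjacent nodes $a\in C$ and $b$
such that either
\begin{itemize}
\item $b\in C$ (an \emph{inner} pair), or
\item $C$ is a clique with $|C|>\Delta-m$, and $b$ and all outside neighbors of
$a$ are heavy for $C$ (an \emph{outer} pair).
\end{itemize}
An AC is \emph{paired} if it has a pair, and \emph{unpaired} otherwise.
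\end{definition}

Each paired AC $C$ chooses one pair $(a_C,b_C)$. Let $T_C$ be the set of common
neighbors of $a_C$ and $b_C$ in $C$. If a node $b$ is chosen as $b_C$ by at
least one AC, its \emph{group} is $\{b\}\cup\{a_C:b_C=b\}$. Let
\[ S=\{v\in V: v\text{ lies in no paired AC and in no group}\}. \]
The next two lemmas are the two sides of the dichotomy. The first says that
pairs do not interfere with each other, however they are chosen.

\begin{lemma}[Paired ACs]\label{lem:paired}
Let $C$ be a paired AC.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C$ contains no node of the pair chosen by another AC.
\item The groups are disjoint independent sets.
\item $|T_C|\ge e(a_C)+m$, and each node of $C$ has at least $m$ neighbors in
$T_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The key point is that \emph{a heavy node lies in no paired AC}. Such an AC
would be a clique, by the definition of heavy. Its pair would thus be outer, so
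it would have more than $\Delta-m$ nodes, each with at most $m$ outside
neighbors. But the heavy node has at least $2m$ neighbors in another AC.

(a) Each node of the pair of another AC lies in that AC or is heavy.

(b) Disjointness follows from (a). By definition $b_C$ is not adjacent to
$a_C$. If $b_C=b_{C'}$ with $C\ne C'$, then one of the two pairs is outer, say
that of $C$. All outside neighbors of $a_C$ are then heavy, so $a_{C'}$ is not
one of them.

(c) For an inner pair, use Observation~\ref{obs:common} and
$e(a_C)\le\Delta/4$. For an outer pair, $C$ is a clique, $T_C=N(b_C)\cap C$ has
at least $2m$ nodes, and $e(a_C)\le m$.
\end{proof}

\begin{lemma}[Unpaired ACs]\label{lem:unpaired}
An unpaired AC $C$ is a clique. It contains a set $Z$ of $m$ nodes such that
the nodes $t\in Z$ with $\deg_S(t)=\Delta$ can be matched to distinct outside
neighbors $x_t$.
\end{lemma}

\begin{proof}
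$C$ is a clique because it has no inner pair. Take a maximal matching between
$\{t\in C:\deg_S(t)=\Delta\}$ and $V\setminus C$, and let $X\subseteq S$ be the
set of its endpoints outside $C$. Let $Z$ consist of the nodes of $C$ that are
matched or have $\deg_S<\Delta$. It suffices to show $|Z|\ge m$, so suppose
that $|X|\le|Z|<m$. We find an outer pair of $C$, a contradiction.

Every node of the nonempty set $C\setminus Z$ has exactly $\Delta+1-|C|$
outside neighbors, and by maximality all of them are in $X$. Hence
$|C|>\Delta-m$. Also $\Delta+1-|C|\ge1$, as $G$ has no clique on $\Delta+1$
nodes.

An AC with a non-edge is paired and thus disjoint from $S$. So a node of $X$
that is not heavy for $C$ has fewer than $2m$ neighbors in $C$. Delete the
neighbors of all such nodes from $C\setminus Z$, and call the rest $Q$. The
nodes of $Q$ have only heavy outside neighbors, and
$|C\setminus Q|\le m+2m^2<\Delta/5$. In particular $Q\ne\emptyset$. Let $b$ be
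an outside neighbor of any node of $Q$. By (A3), $b$ has a non-neighbor
$a\in Q$, and $(a,b)$ is an outer pair.
\end{proof}

\subsection{The Algorithm}

In the \emph{color trial}, every node $v$ draws a number
$r(v)\in\{1,\dots,10\Delta\}$ uniformly and independently. It takes the color
$r(v)$ if $v\in S$, $r(v)\le\Delta$, and no neighbor drew the same number.

A node $v\in V$ is \emph{loose} if, right after the trial, it is uncolored and
either $\deg_S(v)<\Delta$ or two of its neighbors have the same color. For an
unpaired AC $C$, let $T_C$ be the set of its loose nodes. Let $T$ be the union
of the sets $T_C$ over all ACs, paired or not.

\begin{framed}
\noindent\textbf{Algorithm 1} ($\Delta$-coloring)
\begin{enumerate}
\item Compute the decomposition of Lemma~\ref{lem:acd}.
\item Choose a pair in every AC that has one.
\item Run the color trial.
\item Color the uncolored nodes of $S\setminus T$.
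\item Color $S\cap T$.
\item Color the groups, using a single color within each group.
\item Color the uncolored nodes outside $T$.
\item Color the uncolored nodes of $T$.
\end{enumerate}
\end{framed}

Each of Steps 4--8 is one list coloring instance. All that we need from the
trial is the following lemma, proved in Section~\ref{sec:slack}.

\begin{lemma}[Properties of Step 3]\label{lem:trial}
W.h.p., after the color trial,
\begin{enumerate}[label=\textup{(\roman*)}]
\item every node has at most $\Delta/2$ colored neighbors,
\item every uncolored sparse node is loose, and
\item $|T_C|=\Omega(m)$ for every unpaired AC $C$.
\end{enumerate}
\end{lemma}

\section{Details of the Reduction}\label{sec:details}

We show that Steps 4--8 are $(\deg+1)$-list coloring instances with lists of
size $\Omega(m)$. Except in Step~6, the graph is induced by the nodes to be
colored and the lists are their palettes. Counting the colors in a neighborhood
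gives the following.

\begin{observation}\label{obs:palette}
\textup{(a)} The palette of a node is at least as large as its number of
uncolored neighbors, and strictly larger if two of its neighbors have the same
color.
\textup{(b)} While only nodes of $S$ are colored, the palette of a loose node
is strictly larger than its number of uncolored neighbors in $S$.
\end{observation}

By (a), the palette of a node exceeds its degree in an instance whenever it has
an uncolored neighbor that does not take part in that instance.

\subsection{The Steps \& Their Analysis}

\paragraph{Step 2 (Choosing pairs).}
This takes $O(1)$ rounds. An AC $C$ has diameter at most~2, so it can elect a
leader and compute and broadcast sums and minima along a tree of depth~2. It
thus learns $|C|$ and whether some node has fewer than $|C|-1$ neighbors in
$C$. If so, it selects such a node as $a_C$ and then a non-neighbor of $a_C$ in
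$C$ as $b_C$.

Next, every node learns the ACs of its neighbors and tells each neighbor
whether it is heavy for that neighbor's AC. In a clique $C$ with
$|C|>\Delta-m$, let $Q_C$ be the set of nodes with only heavy outside
neighbors. Each node of $C$ announces $|Q_C|$ and whether it belongs to $Q_C$.
By counting, each heavy node finds out whether it has a non-neighbor in $Q_C$,
and reports this. If any does, $C$ selects one as $b_C$ and then a non-neighbor
of it in $Q_C$ as $a_C$.

\paragraph{Steps 4 and 5 (Coloring $S$).}
A node that takes part in Step~4 is either sparse, and hence loose, or lies in
an unpaired clique $C$, where it has an uncolored neighbor in $T_C$. In both
cases its palette exceeds its degree in the instance. The palettes have size at
least $\Delta/2$ by Lemma~\ref{lem:trial}(i).

A node that takes part in Step~5 lies in $T_C$ for an unpaired clique $C$. It
is loose, so Observation~\ref{obs:palette}(b) applies. The other nodes of $T_C$
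are uncolored neighbors of it, so its palette has size at least
$|T_C|-1=\Omega(m)$.

\paragraph{Step 6 (Coloring the groups).}
Now exactly the nodes of $S$ are colored. Let $H$ be the graph whose nodes are
the groups, two groups being adjacent if an edge of $G$ joins them. The list of
a group is the intersection of the palettes of its members. By
Lemma~\ref{lem:paired}(b), a list coloring of $H$ properly extends the coloring
of $G$.

\begin{lemma}\label{lem:groups}
The size of each list exceeds the degree in $H$ by at least $m$. The instance
can be set up, and each \CONGEST{} round on $H$ simulated, in $O(1)$ rounds
on~$G$.
\end{lemma}

\begin{proof}
Consider the group of $b$. Call a node adjacent to it an \emph{obstacle} if it
is colored or lies in another group. By Lemma~\ref{lem:paired}(a), an AC $C$
with $b_C=b$ contains no obstacle. So $a_C$ is adjacent to at most $e(a_C)$
obstacles, and the disjoint sets $T_C\subseteq N(b)$ contain none. By
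Lemma~\ref{lem:paired}(c), the number of obstacles is at most
\[ \Delta-\sum_{C:\,b_C=b}\bigl(|T_C|-e(a_C)\bigr)\ \le\ \Delta-m . \]
Each obstacle accounts for at most one lost color or one neighbor in $H$, but
not both. This proves the first claim.

The node $b$ acts for its group. Each $a_C$ assigns a different relay
$t\in T_C$ to each of its outside edges, which is possible as
$|T_C|\ge e(a_C)$. The traffic of that edge is forwarded along the path
$a_C,t,b$. A relay lies in no group and serves only one edge, so all these
paths are edge-disjoint. Hence $b$ can use every edge between its group and an
obstacle, all at once, with a delay of two rounds. In this way it learns the
colors and groups of the obstacles and exchanges messages with its neighbors
in~$H$.
\end{proof}

\paragraph{Steps 7 and 8 (Coloring the paired ACs).}
Every node that is still uncolored lies in a paired AC $C$. The set $T_C$
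contains no group member and so stays uncolored until Step~8. By
Lemma~\ref{lem:paired}(c), the palettes in both steps therefore have size at
least $m$. In Step~7, every node has an uncolored neighbor in $T_C$, which does
not take part. In Step~8, every node has the two equally colored neighbors
$a_C$ and $b_C$. By Observation~\ref{obs:palette}(a), both steps are
$(\deg+1)$-list coloring instances.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Steps 1--3 take $O(1)$ rounds and succeed w.h.p. Steps 4--8 then complete a
proper $\Delta$-coloring, and by Lemma~\ref{lem:list} they take
$O(\log^5\log n)$ rounds w.h.p.

Suppose $\Delta\ge K\log^{14}n$. All lists have size
$\Omega(m)=\Omega(\sqrt K\log^7n)$, which exceeds
$d=\lceil(2\log n)^7\rceil$. Lemma~\ref{lem:list} asks for large degrees rather
than large lists, so we pad each instance. A node of degree $d'<d$ simulates a
private clique of $d+1$ dummy nodes, with arbitrary lists of size $d+2$, and
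joins itself to $d-d'$ of them. The result is a $(\deg+1)$-list coloring
instance with at most $n(d+2)\le n^2$ nodes and minimum degree at least
$d\ge\log^7(n^2)$. It is solved in $O(\log^*n)$ rounds.
\end{proof}

\section{Slack Generation}\label{sec:slack}

It remains to prove Lemma~\ref{lem:trial}. Call $v$ \emph{idle} if
$r(v)>\Delta$. Idle nodes stay uncolored in the trial, and each node is idle
independently with probability $9/10$. By Lemma~\ref{lem:chernoff},
\begin{equation}\label{eq:idle}
\text{at least half of any $k$ given nodes are idle, with probability at least }
1-e^{-k/12}.
\end{equation}
The next lemma serves both sparse nodes and unpaired ACs.

\begin{lemma}\label{lem:repeat}
Let $\gamma>0$ be a constant, and condition on any values of $r$ on a set $Z$
of at most $m$ nodes. Let $X\subseteq S\setminus Z$ with $m/4\le|X|\le m$. For
each $x\in X$, let $A_x\subseteq S\setminus(Z\cup X)$ be a set of non-neighbors
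of $x$ with $\gamma\Delta\le|A_x|\le\Delta$. Then, w.h.p., $\Omega(m)$ nodes
$x\in X$ receive the same color as some node of $A_x$.
\end{lemma}

\begin{proof}
In stage $c=1,\dots,\Delta$, reveal which nodes outside $Z$ drew $c$. Such a
node is \emph{fresh} in stage $c$ if its number was not revealed earlier. Given
the earlier stages, the fresh nodes draw $c$ independently, each with
probability
\[ q=\frac1{10\Delta-c+1}\in\Bigl[\frac1{10\Delta},\frac1{9\Delta}\Bigr]. \]
Stage $c$ is \emph{healthy} if at least half of $X$ and at least half of each
$A_x$ are fresh. This is determined by the earlier stages. Idle nodes remain
fresh throughout, so by \eqref{eq:idle} all stages are healthy w.h.p.

For $x\in X$ and $a\in A_x$, let $E_c(x,a)$ be the event that the nodes of
$X\cup A_x\cup N(x)\cup N(a)$ that drew $c$ are exactly $x$ and $a$. In this
event both $x$ and $a$ take the color $c$. For fixed $c$ these events are
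disjoint, since $x$ is the only node of $X$ and $a$ the only node of $A_x$ that
drew $c$. Stage $c$ \emph{succeeds} if one of them occurs.

Consider only the stages $c$ that are not the number of a node of $Z$. There
are at least $\Delta/2$ of them. If $x$ and $a$ are fresh in such a stage, then
$E_c(x,a)$ has conditional probability at least
$q^2(1-4\Delta q)\ge1/(180\Delta^2)$, as it involves at most $4\Delta$ nodes.
So a healthy stage succeeds with conditional probability at least
\[ p=\frac{|X|}2\cdot\frac{\gamma\Delta}2\cdot\frac1{180\Delta^2}
    =\Omega(m/\Delta). \]
Let $I_c$ indicate that stage $c$ succeeds or is not healthy. Then $I_c=1$ with
probability at least $p$, whatever happened in the earlier stages. By
Lemma~\ref{lem:chernoff}, $\sum_cI_c\ge p\Delta/4=\Omega(m)$ w.h.p. As all
stages are healthy w.h.p., $\Omega(m)$ stages succeed w.h.p. Different stages
color different nodes of $X$.
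\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
By the union bound it suffices to consider one node or one AC.

(i) Apply \eqref{eq:idle} to $N(v)$ if $|N(v)|>\Delta/2$. Otherwise there is
nothing to prove.

(ii) Let $v$ be sparse. We may assume $\deg_S(v)=\Delta$, so that
$N(v)\subseteq S$. By (A1), the degrees in the complement of $G[N(v)]$ sum to
at least $2\eta\Delta^2$. Hence at least $\eta\Delta\ge2m$ nodes have degree at
least $\eta\Delta$ there. Let $X$ consist of $m$ of them, and let
$A_x=N(v)\setminus(N(x)\cup X)$. By Lemma~\ref{lem:repeat} with $Z=\emptyset$
and $\gamma=\eta/2$, two neighbors of $v$ receive the same color w.h.p.

(iii) Take $Z$ and the nodes $x_t$ from Lemma~\ref{lem:unpaired}, and reveal
$r$ on $Z$. By \eqref{eq:idle}, at least $m/2$ nodes of $Z$ are idle w.h.p.
Those with $\deg_S<\Delta$ are loose, so we are done if there are at least
$m/4$ of them. Otherwise the set $Z'$ of idle nodes $t\in Z$ with
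$\deg_S(t)=\Delta$ has size at least $m/4$. Let $X=\{x_t:t\in Z'\}$ and
$A_{x_t}=C\setminus(N(x_t)\cup Z)$. As $C$ is a clique,
$\{x_t\}\cup A_{x_t}\subseteq N(t)\subseteq S$, and by (A3),
$|A_{x_t}|\ge\Delta/5-m\ge\Delta/10$. By Lemma~\ref{lem:repeat}, w.h.p.\
$\Omega(m)$ nodes $t\in Z'$ have two neighbors of the same color. They are
idle, and hence loose.
\end{proof}

\appendix
\section{Concentration Inequality}

\begin{lemma}[{Chernoff bound; see, e.g., \cite[Lemma~2.15]{FGHKN23}}]
\label{lem:chernoff}
Let $I_1,\dots,I_k$ be $\{0,1\}$-valued random variables, each equal to $1$
with probability at least $p$ conditioned on any values of the preceding ones.
For $\delta\in[0,1]$,
\[ \Pr\Bigl[\sum_iI_i\le(1-\delta)pk\Bigr]\le e^{-\delta^2pk/2}. \]
\end{lemma}

\end{document}
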